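\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[]{Stability of expanding rings and spreading of finite colonies\\ in a chemotaxis model with logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study solutions of finite mass to the Keller--Segel system on $\R^d$ with logarithmic sensitivity and a consumed, non-diffusing chemical. In the plane, the system has a self-similar expanding ring of each mass. We prove that all these rings are nonlinearly asymptotically stable, with no restriction on the mass and no symmetry assumption on the perturbation. We also determine the spreading exponent for data of arbitrary size when $d\le3$. On the line every colony is superdiffusive: it invades a region of size $t^{2/3}$, up to a factor $(\log t)^{\pm1/3}$. In the plane the exponent is $1/2$, and in three dimensions every colony is asymptotically Gaussian.
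\end{abstract}
\maketitle

\section{Introduction}

\subsection{A Keller--Segel system with finite mass}
Cells that consume a chemical and climb the gradient of its logarithm are described by
\begin{equation}\label{KS}
n_t-\Delta n=-\na\cdot\Big(n\frac{\na c}{c}\Big),\qquad c_t=-cn,\qquad x\in\R^d .
\end{equation}
Here $n\ge0$ is the cell density and $c>0$ is the chemical concentration. The system belongs to the family introduced by Keller and Segel \cite{KS} for bacterial bands, and it is also used for the onset of angiogenesis \cite{LSN}. Arbitrary positive coefficients of diffusion, sensitivity and consumption reduce to \eqref{KS} by rescaling and replacing $c$ with a power of $c$.

We consider a finite colony placed in a fresh medium:
\[
\int_{\R^d}n\,dx=M\in(0,\infty),\qquad c\to1\quad\text{as }|x|\to\infty .
\]
How fast does it spread, and what shape does it take?

The Cole--Hopf variable $h=-\log c$ suggests an answer. It turns \eqref{KS} into
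\begin{equation}\label{nh}
n_t=\Delta n+\na\cdot(n\na h),\qquad h_t=n ,
\end{equation}
so the cells are repelled by their own accumulated density. A colony of radius $R$ builds a hill of height $t/R^d$ and slides down at speed $t/R^{d+1}$. Equating this speed with $R/t$ gives $R\sim t^{2/(d+2)}$. This is faster than diffusion for $d=1$, comparable to it for $d=2$, and slower for $d=3$.

The same exponent was predicted for the true self-avoiding walk \cite{APP,Pi} and proved for bond repulsion on $\mathbb Z$ in \cite{To}. T\'oth and Werner \cite{TW} obtained \eqref{nh} on the line, without the term $\Delta n$, as a formal hydrodynamic limit of many such walkers. Its self-similar solution on the scale $t^{2/3}$ is discussed in \cite{Ma}. In the plane, Corrias, Perthame and Zaag \cite{CPZ} found a family of self-similar solutions for this class of chemotaxis models. They also developed an energy method for weak solutions.

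Most rigorous results on the large time behavior concern infinite mass. Invading traveling waves are stable on the line \cite{JLW,LLW} and in thin cylinders \cite{CCKL,CC}; the papers \cite{LLW,CC} include chemical diffusion. Positive constant states in $\R^3$ are treated in \cite{DL}. On the line, Martinez, Wang and Zhao \cite{MWZ} prove convergence of large solutions to the constant far-field state, which may be zero. Self-similar solutions of a related consumption model are classified in \cite{Jin}. As far as we know, neither the stability of the planar self-similar solutions of \eqref{KS} nor the spreading exponent of a finite colony has been established. We settle the first question in Theorem \ref{thm_ring} and the second in Theorem \ref{thm_spread}.

\subsection{A semilinear system}
A standard change of unknowns for models with a non-diffusing chemical (see e.g. \cite{FFH}) is
\[
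q=\frac1c,\qquad f=\frac nc .
\]
The first equation of \eqref{KS} reads $n_t=\na\cdot(c\na f)$, and the system becomes
\begin{equation}\label{fq}
f_t-\Delta f=\frac{f^2-\na q\cdot\na f}{q},\qquad q_t=f .
\end{equation}

There are two obstacles in the plane. First, the coupling is critical, so a ring of large mass is far from any solution of the heat equation. Second, a ring is singular at its center, where $c$ vanishes, and a smooth solution is never uniformly close to it in the variable $h$.

For the first obstacle we use the energy $\int|\varphi|^2/N+\psi^2$. Here $N$ is the density profile, $\varphi$ is an antiderivative of the perturbation of $n$, and $\psi$ is the perturbation of $h$. This energy was developed for traveling waves in \cite{JLW,LLW}. It was combined with a Poincar\'e inequality in two dimensions in \cite{CCKL,CC}, under a thinness assumption. We take for $\varphi$ the antiderivative of least weighted norm. In similarity variables the linearized energy then obeys an identity with no error terms, for every mass (Lemma \ref{lem_energy}).

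For the second obstacle we work with \eqref{fq} in norms that allow a singularity at the origin. We pass from the energy to these norms by a spectral argument, in the spirit of \cite{GW}, and iterate over the times $4^k$ as in the renormalization method of \cite{BKL}.

For large data the basic tool is the entropy inequality. On the line, a direct estimate of the flux by the entropy gives only $R\lesssim t^{3/4+o(1)}$. To reach $2/3$ we observe that very little mass can pass a typical point before $h$ has grown there by one unit. This small amount of mass has to supply all the growth of $h$ ahead of the colony. Following the solution at a fixed point as a function of its accumulated density is reminiscent of the Ray--Knight method of \cite{To}.

Section \ref{sec_main} describes the rings, states the theorems, and reduces Theorem \ref{thm_ring} to two linear propositions. These are proved in Section \ref{sec_linear}. Section \ref{sec_large} contains the proof of Theorem \ref{thm_spread}.

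\section{Main theorems and preliminary material}\label{sec_main}

\subsection{The rings and their properties}
Let $d=2$ and $\om(x)=\min\{1,|x|\}$. For $\ka\ge0$ put
\begin{equation}\label{ring}
\bar f=\frac\ka t e^{-|x|^2/4t},\qquad
\bar q=1+\int_0^t\bar f\,ds=1+\ka\int_{|x|^2/4t}^\infty\frac{e^{-s}}{s}\,ds,\qquad
\bar n=\frac{\bar f}{\bar q},\qquad \bar c=\frac1{\bar q}.
\end{equation}
We write $N=\bar n(\cdot,1)$, so that $\bar n=t^{-1}N(x/\sqrt t)$. For $\ka>0$ the profile $N$ vanishes at the origin and at infinity, and we call $(\bar n,\bar c)$ a \emph{ring}. We claim no novelty for the existence of such solutions (see \cite{CPZ}), but we verify what we need.

\begin{lemma}\label{lem_ring}
The pair $(\bar f,\bar q)$ solves \eqref{fq} for $x\ne0$, and
\begin{equation}\label{ring_id}
\na\bar f=-\frac{x}{2t}\bar f,\qquad \na\bar q=-\frac{2t\,x}{|x|^2}\bar f,\qquad
0\le\partial_\ka\bar n\le\frac1te^{-|x|^2/4t}.
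\end{equation}
The map $\ka\mapsto\int N$ is an increasing bijection of $[0,\infty)$.
\end{lemma}

\begin{proof}
Differentiation gives \eqref{ring_id}, and hence $\na\bar q\cdot\na\bar f=\bar f^2$. Since $\bar f$ solves the heat equation, \eqref{fq} follows. The mass equals
\[
4\pi\int_0^\infty\frac{e^{-\sigma}\,d\sigma}{\ka^{-1}+\int_\sigma^\infty e^{-s}s^{-1}ds}.
\]
This is continuous and strictly increasing in $\ka$. It tends to infinity because $\int_\sigma^\infty e^{-s}s^{-1}ds\le e^{-\sigma}/\sigma$.
\end{proof}

Let $H^1(N)$ be the space of $\theta\in H^1_{loc}(\R^2\setminus\{0\})$ with $\int N(\theta^2+|\na\theta|^2)<\infty$.

\begin{lemma}\label{lem_poincare}
Let $\ka>0$. Then $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(N)$, and there is $C_P=C_P(\ka)$ with
\begin{equation}\label{poincare}
\inf_{a\in\R}\int N(\theta-a)^2\le C_P\int N|\na\theta|^2\qquad\text{for all }\theta\in H^1(N).
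\end{equation}
\end{lemma}

\begin{proof}
Bounded functions are dense by truncation. Since $N$ is bounded, such functions can be cut off at infinity and, with a logarithmic cutoff, at the origin. Mollification then gives the density statement.

So we may take $\theta$ smooth. We have $C^{-1}\om\,e^{-|x|^2/4}\le N\le\ka e^{-|x|^2/4}$. If $a$ is the mean of $\theta$ on the unit disc $B_1$, the Sobolev--Poincar\'e inequality gives
\[
\|\theta-a\|_{L^2(B_1)}\le C\|\na\theta\|_{L^1(B_1)}\le C\|\om^{1/2}\na\theta\|_{L^2(B_1)} .
\]
Let $\zeta$ be a smooth cutoff with $\zeta=0$ on $B_{1/2}$ and $\zeta=1$ outside $B_1$. The function $\zeta(\theta-a)$ vanishes on $B_{1/2}$, so the Gaussian Poincar\'e inequality bounds its norm in $L^2(e^{-|x|^2/4}dx)$ by that of its gradient. The two bounds give \eqref{poincare}.
\end{proof}

\subsection{Main theorems}
Let $X$ and $Y$ be the Banach spaces of functions in $C^1(\R^2\setminus\{0\})$ with finite norms
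\[
\|\phi\|_X=\sup e^{|x|^2/5}\big(|\phi|+\om^{1/2}|\na\phi|\big),\qquad
\|\chi\|_Y=\sup|x|^{1/2}(1+|x|)\big(|\chi|+|x||\na\chi|\big).
\]
For $z=(\phi,\chi)$ let $\|z\|=\|\phi\|_X+\|\chi\|_Y$. Given a solution and a ring, we set $\phi=f-\bar f$ and $\chi=q-\bar q$. We measure their distance by
\[
z(t)=\big(t\,\phi(\sqrt t\,\cdot,t),\ \chi(\sqrt t\,\cdot,t)\big),\qquad
\Theta(t)=\sup_{x\ne0}\Big(\ka|c-\bar c|+|x|\,\big|\na\log(c/\bar c)\big|\Big).
\]
It is convenient to prescribe the data at $t=1$. Solutions near a ring are understood as mild solutions of \eqref{fq}; see Subsection \ref{sub_pert}.

\begin{theorem}\label{thm_ring}
Let $d=2$. For every $M_*>0$ there are $\delta_0,\alpha,C_0>0$ with the following property. Let $n_0\ge0$ and $0<c_0\le1$ be data at $t=1$ with mass $M\in(0,M_*]$, and let $(\bar n,\bar c)$ be the ring of mass $M$. If
\[
\delta:=\|z(1)\|+\Theta(1)\le\delta_0,
\]
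then \eqref{KS} has a global solution with $n\ge0$ such that, for all $t\ge1$,
\begin{equation}\label{main_est}
\|z(t)\|+\|n(t)-\bar n(t)\|_{L^1}\le C_0\,\delta\,t^{-\alpha},\qquad \Theta(t)\le C_0\,\delta .
\end{equation}
It is the only solution with these data that satisfies \eqref{main_est}.
\end{theorem}

\begin{remark}
For every mass, the hypothesis is met by smooth data with $c_0$ bounded away from zero. Take $1/c_0=1+\int_s^1\bar f\,dt$ and $n_0=a\,c_0\bar f(\cdot,1)$, with $s$ small and $a$ chosen to fix the mass. Then $\|\chi(1)\|_Y=O(s^{1/4})$ and $a\to1$ as $s\to0$. On $\{|x|\le s^{1/4}\}$ both $c_0$ and $\bar c$ are $O(1/|\log s|)$, while $|x||\na(1/c_0)|$ and $|x||\na\bar q|$ are at most $2\ka$. Outside this disc $\chi$ and $|x|\na\chi$ are exponentially small. Hence $\delta\to0$.
\end{remark}

\begin{remark}
If $c_0\equiv1$ and $\|n_0\|_X$ is small, then $\ka\le C\|n_0\|_X$, and so $\delta\le C\|n_0\|_X$. Thus every such colony converges to the ring of its own mass. However small it is, it does not become Gaussian.
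\end{remark}

We turn to large data in dimension $d\in\{1,2,3\}$, now given at $t=0$. Assume that
\begin{equation}\label{data}
n_0\ge0,\quad (1+|x|+|\log n_0|)\,n_0\in L^1,\quad M=\int n_0>0,\quad 0\le h_0=-\log c_0\in L^1\cap H^1 .
\end{equation}
An \emph{energy solution} is a distributional solution of \eqref{nh} with these data and the following properties. The density $n\ge0$ has mass $M$ and is weakly continuous in time with values in $L^1$. Locally in time,
\[
|x|n\in L^\infty_tL^1_x,\qquad \sqrt n\in L^2_tH^1_x,\qquad h=h_0+\int_0^tn\,ds\in L^\infty_tH^1_x .
\]
Finally, with $I=\int|\na n|^2/n$, for all $t\ge0$
\begin{equation}\label{entropy}
\int n\log n+\frac12\int|\na h|^2+\int_0^tI\,ds\le\int n_0\log n_0+\frac12\int|\na h_0|^2 .
\end{equation}
We measure the size of the invaded region by the amount of missing chemical,
\[
V(t)=\int_{\R^d}(1-c(x,t))\,dx .
\]
Let $G_t$ be the heat kernel and $W_1$ the Kantorovich distance.

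\begin{theorem}\label{thm_spread}
For all data satisfying \eqref{data} there is a global energy solution. Every energy solution obeys the following bounds for $t\ge2$, with $C$ depending only on the data.
\begin{enumerate}
\item If $d=1$, then
\begin{gather*}
C^{-1}t^{2/3}(\log t)^{-1/3}\le V(t)\le Ct^{2/3}(\log t)^{1/3},\\
C^{-1}t^{1/3}(\log t)^{-1/3}\le-\log\min_xc(x,t)\le Ct^{1/3}(\log t)^{1/3},\\
\int_{|x|>Ct^{2/3}(\log t)^{1/3}}n(x,t)\,dx\le Ct^{-1/3}(\log t)^{1/3},\qquad
\frac1t\int_0^tn(x,s)\,ds\le Ct^{-2/3}(\log t)^{1/3}.
\end{gather*}
\item If $d=2$, then $C^{-1}t(\log t)^{-1/2}\le V(t)\le Ct$ and $\int|x|\,n(x,t)\,dx\le Ct^{1/2}\log t$.
\item If $d=3$, then $W_1\big(n(t),MG_t\big)\le Ct^{1/4}(\log t)^{5/4}=o(\sqrt t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) identifies the exponent. We expect that the logarithms can be removed and that $n$ approaches the self-similar solution of the inviscid system, but we prove neither statement. Likewise, Theorem \ref{thm_ring} does not assert that a ring attracts all data of its mass.
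\end{remark}

\subsection{The perturbation equation}\label{sub_pert}
Let $\ka_*$ correspond to the mass $M_*$. Until the end of Section \ref{sec_linear} we assume $0\le\ka\le\ka_*$, and $C$ depends only on $\ka_*$ unless stated otherwise.

By \eqref{fq} and \eqref{ring_id}, the perturbation satisfies
\begin{equation}\label{pert}
\phi_t-\Delta\phi=\cA(\phi,\chi)+\cR,\qquad \chi_t=\phi,
\end{equation}
where
\begin{align*}
\cA(\phi,\chi)&=\bar n\Big(2\phi+\frac{2t\,x}{|x|^2}\cdot\na\phi+\frac{x}{2t}\cdot\na\chi\Big),\\
\cR&=c\,\phi^2+\na\log(c/\bar c)\cdot\na\phi+(c-\bar c)\big(2\bar f\phi-\na\bar f\cdot\na\chi\big).
\end{align*}
The ring and \eqref{pert} are invariant under $(f,q)\mapsto(\lambda^2f,q)(\lambda x,\lambda^2t)$. So it is enough to study the time interval $[1,4]$.

Put $\gamma_t=e^{-|x|^2/5t}$. On $(\R^2\setminus\{0\})\times[1,4]$, let $Z$ be the space of continuous $\phi$ with continuous gradient, and $W$ the space of measurable $g$, for which
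\[
\|\phi\|_Z=\sup\gamma_t^{-1}\big(|\phi|+\om^{1/2}|\na\phi|\big),\qquad \|g\|_W=\sup\gamma_t^{-1}\om^{3/2}|g|
\]
are finite. Write $[\eta]=\sup(|\eta|+|x||\na\eta|)$, which is invariant under dilations. For $1\le t\le4$,
\begin{equation}\label{ZY}
\|t\phi(\sqrt t\,\cdot,t)\|_X+\Big\|\int_1^t\phi\,ds\Big\|_Y+\Big[\int_1^t\phi\,ds\Big]\le C\|\phi\|_Z .
\end{equation}

Let $\cG g(t)=\int_1^tG_{t-s}*g(s)\,ds$. For $z=(\phi_0,\chi_0)\in X\times Y$ and $g\in W$, consider
\begin{equation}\label{mild}
\phi=G_{t-1}*\phi_0+\cG\big(\cA(\phi,\chi)+g\big),\qquad \chi=\chi_0+\int_1^t\phi\,ds .
\end{equation}
A \emph{mild solution} of \eqref{pert} is one that, after rescaling each interval $[4^k,4^{k+1}]$ to $[1,4]$, has $\phi\in Z$ and satisfies \eqref{mild} with $g=\cR$. The sources are locally bounded away from the origin, so the differential equations hold there in the strong sense.

\begin{proposition}\label{prop_local}
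Problem \eqref{mild} has a unique solution $\phi\in Z$, and $\|\phi\|_Z\le C(\|z\|+\|g\|_W)$.
\end{proposition}

Taking $g=0$, we obtain a bounded operator on $X\times Y$,
\[
Tz=\big(4\phi(2\,\cdot,4),\ \chi(2\,\cdot,4)\big).
\]
The linearized mass is
\[
\Lambda z=\int\bar c\,(\phi_0-\bar n\chi_0)\,dx,
\]
with $\bar c$ and $\bar n$ evaluated at $t=1$. Put $z_*=(e^{-|x|^2/4},0)$, so that $\Lambda z_*>0$, and let $Pz=z-(\Lambda z/\Lambda z_*)z_*$ be the projection onto $\ker\Lambda$.

\begin{proposition}\label{prop_decay}
There is $\nu=\nu(\ka_*)<1$ such that $\|(TP)^k\|\le C\nu^k$ for all $k\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_ring} from Propositions \ref{prop_local} and \ref{prop_decay}]
\emph{Step 1: the coefficients.} Let $\eta=\int_1^t\phi\,ds$, so that $\chi=\chi(1)+\eta$. We claim that
\begin{equation}\label{coeff}
[\eta(t)]\le\tfrac12\quad\Longrightarrow\quad 0<c\le2c_0\le2\quad\text{and}\quad\Theta(t)\le10\,\Theta(1)+C[\eta(t)].
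\end{equation}
Indeed, $q(1)\ge1$, so $q=q(1)+\int_1^t\bar f\,ds+\eta\ge q(1)/2$. Since $\bar c$ decreases in time,
\[
|c-\bar c|=c\,\bar c\,|\chi|\le2|c_0-\bar c(1)|+2|\eta| .
\]
Moreover,
\[
\na\log(\bar c/c)=c\na\chi+(c-\bar c)\na\bar q,\qquad |x||\na\bar q|\le2\ka .
\]
At $t=1$ this identity gives $c_0|x||\na\chi(1)|\le2\Theta(1)$. Using it again at time $t$ proves \eqref{coeff}.

\emph{Step 2: from $4^k$ to $4^{k+1}$.} Let $\ep>0$ be small and $\delta_0\le\ep^3$. Write $z_j=z(4^j)$. Suppose that the solution exists up to time $4^k$, that on each previous interval the rescaled $\phi$ has $Z$-norm at most $C\|z_j\|$, and that
\begin{equation}\label{induction}
\sum_{j\le k}\|z_j\|\le\ep^2 .
\end{equation}
Rescale $[4^k,4^{k+1}]$ to $[1,4]$ and consider trial functions with $\|\phi\|_Z\le\ep$. By \eqref{ZY} and \eqref{coeff}, they give $c\le2$ and $\Theta\le C\ep$. The formula for $\cR$ then yields
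\[
\|\cR(\phi)\|_W\le C\ep\big(\|\phi\|_Z+\|z_k\|\big).
\]
For two trial functions $\phi,\phi'$ we have
\[
c-c'=cc'(q'-q),\qquad \na\log(c'/c)=c\na(q-q')+c\,(q-q')\na\log c' .
\]
Since $|x||\na\log c'|\le C$, both $|c-c'|$ and $|x||\na\log(c/c')|$ are at most $C\|\phi-\phi'\|_Z$. Hence
\[
\|\cR(\phi)-\cR(\phi')\|_W\le C\ep\|\phi-\phi'\|_Z .
\]
Proposition \ref{prop_local} and the contraction principle give a unique solution in the ball of radius $\ep$. It satisfies
\begin{equation}\label{step}
\|\phi\|_Z\le C\|z_k\|,\qquad \|z_{k+1}-Tz_k\|\le C\ep\|z_k\| .
\end{equation}

\emph{Step 3: the mass.} Away from the origin $n_t=\na\cdot(c\na f)$. The flux is $O(|x|^{-1/2})$ at the origin and has Gaussian decay at infinity. So the equation holds on all of $\R^2$ and the mass is conserved. Now
\begin{equation}\label{ndiff}
n-\bar n=c\,(\phi-\bar n\chi),\qquad |c-\bar c|\le2|\chi| .
\end{equation}
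Since $\int(n-\bar n)=0$, in the rescaled variables we obtain
\[
|\Lambda z_k|=\Big|\int(c-\bar c)(\phi-\bar n\chi)\Big|\le C\|z_k\|^2 .
\]

\emph{Step 4: iteration.} Steps 2 and 3 give $z_{k+1}=TPz_k+r_k$ with $\|r_k\|\le C\ep\|z_k\|$. By Proposition \ref{prop_decay},
\[
\|z_{k+1}\|\le C\nu^{k+1}\|z_0\|+C\ep\sum_{j\le k}\nu^{k-j}\|z_j\| .
\]
Fix $\nu_1\in(\nu,1)$. For small $\ep$, induction gives $\|z_j\|\le C\nu_1^j\delta$ for $j\le k+1$, with $C$ independent of $k$. As $\delta\le\ep^3$, this propagates \eqref{induction}, and the solution is global.

Estimate \eqref{main_est}, with $4^{-\alpha}=\nu_1$, follows from \eqref{step}, \eqref{ZY}, \eqref{coeff} and \eqref{ndiff}. After decreasing $\delta_0$, any solution satisfying \eqref{main_est} lies in the balls of Step 2. This proves uniqueness.

Finally, test $cf_t=\na\cdot(c\na f)+cnf$ with $f_-=\min\{f,0\}$. This gives
\[
\frac{d}{dt}\int cf_-^2\le\int cnf_-^2\le0 ,
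\]
and hence $n\ge0$.
\end{proof}

\section{Linear estimates: Proof of Propositions \ref{prop_local} and \ref{prop_decay}}\label{sec_linear}

\subsection{Pointwise estimate}
Let $1\le s<t\le4$, $r=t-s$ and $j\in\{0,1\}$. The inequality $|x|^2/t\le|x-y|^2/r+|y|^2/s$ gives
\[
|\na^jG_r(x-y)|\,\gamma_s(y)\le Cr^{-1-j/2}e^{-|x-y|^2/25r}\,\gamma_t(x).
\]
Integrate against $\om(y)^{-\beta}$ with $0\le\beta<2$. When $\om(x)>\sqrt r$, treat the disc $|y|<\om(x)/2$ separately. The result is
\begin{equation}\label{heat}
|\na^jG_r|*(\om^{-\beta}\gamma_s)\le C_\beta\,r^{-j/2}(\om+\sqrt r)^{-\beta}\gamma_t .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_local}]
Functions in $X$ belong to $W^{1,1}(\R^2)$. Thus \eqref{heat} with $j=0$ and $\beta=0,\frac12$ gives $\|G_{t-1}*\phi_0\|_Z\le C\|\phi_0\|_X$. With $\beta=\frac32$ we use
\[
\int_0^3(\om+\sqrt r)^{-3/2}dr\le C,\qquad\int_0^3r^{-1/2}(\om+\sqrt r)^{-3/2}dr\le4\om^{-1/2}
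\]
to get
\begin{equation}\label{GW}
\|\cG g\|_Z\le C\|g\|_W .
\end{equation}
For less singular sources, \eqref{heat} with $\beta=\frac12$ gives
\begin{equation}\label{Gsub}
\sup_x\gamma_t^{-1}\big(|\cG g|+\om^{1/2}|\na\cG g|\big)(t)\le C\int_1^t(t-s)^{-1/2}\sup_x\big(\gamma_s^{-1}\om^{1/2}|g(s)|\big)\,ds .
\end{equation}

Insert the factor $e^{-Lt}$ in the norms of $Z$ and $W$. Then \eqref{GW} keeps its constant, while \eqref{Gsub} gains a factor $L^{-1/2}$. Split the term $2t\bar n\,|x|^{-2}x\cdot\na\phi$ of $\cA$ into its parts in $\{|x|<a\}$ and $\{|x|\ge a\}$.

By \eqref{GW}, the first part contributes an operator on $Z$ of norm at most $C\sup_{|x|<a}\bar n$. This tends to zero with $a$, uniformly for $1\le t\le4$ and $\ka\le\ka_*$. The second part and the other terms of $\cA$ are bounded by
\[
C_a\,\om^{-1/2}\gamma_t\Big(\sup_x\gamma_t^{-1}\big(|\phi|+\om^{1/2}|\na\phi|\big)+\|\chi(t)\|_Y\Big),
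\]
so \eqref{Gsub} applies to them. Choosing first $a$ small and then $L$ large makes \eqref{mild} a contraction.
\end{proof}

\subsection{Energy estimate}
Let $(\phi,\chi)$ solve \eqref{mild} with $g=0$. The linearized perturbations of $n$ and $h$ are
\[
\rho=\bar c\,(\phi-\bar n\chi),\qquad\psi=\bar c\,\chi .
\]
Given $q_t=f$, the first equation of \eqref{fq} is equivalent to $(cf)_t=\na\cdot(c\na f)$. Linearizing, we find that for $x\neq0$
\begin{equation}\label{lin}
\rho_t=\na\cdot\big(\bar c\na\phi-\bar c\,\psi\na\bar f\big),\qquad\psi_t=\rho .
\end{equation}
The flux is $O(\om^{-1/2}\gamma_t)$, so $\int\rho$ is conserved. In other words, $\Lambda T=\Lambda$.

Now let $\ka>0$ and $z\in\ker\Lambda$, and evaluate $\rho,\psi$ at $t=1$. The definitions of $X$ and $Y$ imply $\int\rho^2/N<\infty$ and $\psi\in L^2$. By Lemma \ref{lem_poincare} and the Lax--Milgram theorem, there is $\theta\in H^1(N)$, unique up to a constant, with
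\begin{equation}\label{theta}
\int N\na\theta\cdot\na\xi=\int\rho\,\xi\qquad\text{for all }\xi\in H^1(N).
\end{equation}
Thus $\varphi=-N\na\theta$ is an antiderivative of $\rho$, in the sense that $\na\cdot\varphi=\rho$. Define
\[
E(z)=\int\frac{|\varphi|^2}{N}+\int\psi^2 .
\]
This quadratic form is finite and positive definite on $\ker\Lambda$.

\begin{lemma}\label{lem_energy}
Let $\ka>0$. There is $\sigma=\sigma(\ka)>0$ such that $E(Tz)\le4^{-\sigma}E(z)$ for all $z\in\ker\Lambda$.
\end{lemma}

\begin{proof}
Put $u=\phi/\bar f=\rho/\bar n+\psi$. By \eqref{ring_id}, the flux in \eqref{lin} equals
\[
\bar n\na u-\frac{x}{2t}\rho .
\]
Pass to the variables $y=x/\sqrt t$ and $\tau=\log t$, replace $\rho$ by $t\rho$, and keep the same letters. The second term of the flux cancels against the change of variables, and we obtain
\begin{equation}\label{lin_ss}
\rho_\tau=\na\cdot(N\na u),\qquad\psi_\tau=\rho+\tfrac12\,y\cdot\na\psi,\qquad u=\frac\rho N+\psi .
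\end{equation}

Since $\phi\in Z$ and $\frac25>\frac14$, the function $u$ is bounded in $H^1(N)$ for $0\le\tau\le\log4$. By the density statement of Lemma \ref{lem_poincare}, the first equation of \eqref{lin_ss} holds in the dual of $H^1(N)$. So the solution $\theta(\tau)$ of \eqref{theta}, normalized by $\int N\theta=0$, is Lipschitz in $\tau$ with values in $H^1(N)$. Taking $\xi=u$ in \eqref{theta}, we get
\[
\frac12\frac{d}{d\tau}\int N|\na\theta|^2=\langle\rho_\tau,\theta\rangle=-\int N\na u\cdot\na\theta=-\int\frac{\rho^2}{N}-\int\rho\psi .
\]
The second equation of \eqref{lin_ss} gives
\[
\frac12\frac{d}{d\tau}\int\psi^2=\int\rho\psi-\frac12\int\psi^2 .
\]
The coupling terms cancel, and therefore
\begin{equation}\label{identity}
\frac12\frac{d}{d\tau}\Big(\int\frac{|\varphi|^2}{N}+\int\psi^2\Big)+\int\frac{\rho^2}{N}+\frac12\int\psi^2=0 .
\end{equation}
Finally, \eqref{theta} with $\xi=\theta$ and \eqref{poincare} give $\int|\varphi|^2/N\le C_P\int\rho^2/N$. The lemma follows with $\sigma=\min\{1,2/C_P\}$.
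\end{proof}

\subsection{Spectral estimate}
Let $U(\phi_0,\chi_0)=(0,\chi_0(2\,\cdot))$. The weight in the norm of $Y$ shows that $\|U\|\le2^{-1/2}$.

\begin{lemma}\label{lem_compact}
The operator $T-U$ is compact on $X\times Y$.
\end{lemma}

\begin{proof}
Let $z$ range over the unit ball. Then
\[
(T-U)z=\Big(4\phi(2\,\cdot,4),\ \int_1^4\phi(2\,\cdot,s)\,ds\Big),\qquad \phi=G_{t-1}*\phi_0+\cG g,\qquad g=\cA(\phi,\chi).
\]
Proposition \ref{prop_local} and the formula for $\cA$ give $|g|\le b(x)\om^{-3/2}\gamma_t$. Here $b$ is a fixed bounded function that tends to zero as $|x|\to0$ and as $|x|\to\infty$. By \eqref{GW} and \eqref{ZY}, up to an arbitrarily small error in $X\times Y$, we may replace $g$ by its restriction to a fixed compact annulus. There $g$ is uniformly bounded.

For such $g$, the functions $\cG g(t)$ are bounded in $C^{1,1/2}(\R^2)$. They and their gradients are $O(e^{-|x|^2/18})$, uniformly for $1\le t\le4$. The same holds for $G_3*\phi_0$ and for $\int_1^4G_{s-1}*\phi_0\,ds$, because $|\phi_0|\le e^{-|x|^2/5}$ and $e^{-|x|^2/12}*e^{-|x|^2/5}$ is a multiple of $e^{-|x|^2/17}$. After the dilation $x\mapsto2x$ the decay is $e^{-2|x|^2/9}$, which is faster than $e^{-|x|^2/5}$. The Arzel\`a--Ascoli theorem now gives precompactness in both $X$ and $Y$.
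\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_decay}]
We complexify the spaces. Since $\mathrm{Id}-P$ has rank one, $TP-U$ is compact. By the Fredholm alternative, a point $\lambda$ of the spectrum of $TP$ with $|\lambda|\ge1$ is an eigenvalue. Since $\Lambda TP=0$, an eigenvector $z=(\phi_0,\chi_0)$ lies in $\ker\Lambda$ and satisfies $Tz=\lambda z$.

If $\ka>0$, apply Lemma \ref{lem_energy} to the real and imaginary parts of $z$. This gives $|\lambda|^2E(z)\le4^{-\sigma}E(z)$, which is impossible.

If $\ka=0$, then $\lambda\widehat\phi_0(\xi)=e^{-3|\xi|^2/4}\widehat\phi_0(\xi/2)$ and $\widehat\phi_0(0)=0$. Iteration gives $\phi_0=0$. Then $Uz=\lambda z$, which is also impossible.

Thus $TP$ has spectral radius less than one for each $\ka\in[0,\ka_*]$. By \eqref{ring_id}, the operator $\cA$ depends on $\ka$ in a Lipschitz way as a map into $W$. Hence $T$ is norm-continuous in $\ka$ by Proposition \ref{prop_local}, and so is $P$ by dominated convergence. Each $\ka$ therefore has a neighborhood on which a fixed power of $TP$ has norm at most $\frac12$. Finitely many such neighborhoods cover $[0,\ka_*]$, and the proposition follows.
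\end{proof}

\section{Large data estimates: Proof of Theorem \ref{thm_spread}}\label{sec_large}

In this section $C$ depends only on the data.

\subsection{Entropy estimate}
Put
\[
\cE(t)=\sup_{s\le t}\|\na h(s)\|_{L^2}^2+\int_0^tI\,ds,\qquad J(t)=\int_0^t\|n\na h\|_{L^1}\,ds .
\]

\begin{lemma}\label{lem_log}
Every energy solution satisfies
\[
\cE(t)\le C\log(2+t),\qquad J(t)\le Ct^{1-d/4}\big(\log(2+t)\big)^{(d+2)/4}.
\]
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality for $\sqrt n$ gives $\|n\|_{L^2}\le CI^{d/4}$. By H\"older's inequality in time,
\begin{equation}\label{J}
J(t)\le Ct^{1-d/4}\cE(t)^{(d+2)/4}.
\end{equation}
Let $m(t)=\sup_{s\le t}\int\sqrt{1+|x|^2}\,n(x,s)\,dx$. Testing the equation with $\sqrt{1+|x|^2}$ gives
\[
m(t)\le C(1+t)+J(t).
\]
Jensen's inequality relative to the density $a^{-d}e^{-|x|/a}$, with $a=m(t)/M$, gives
\[
\int n(s)\log n(s)\ge-dM\log m(t)-C\qquad\text{for } s\le t .
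\]
By \eqref{entropy} and \eqref{J}, we conclude that $\cE\le C\log(2+t)+C\log(1+\cE)$. Since $\cE$ is finite, the last term can be absorbed.
\end{proof}

\begin{proof}[Existence of an energy solution]
For $0<\ep\le1$, solve
\[
n_t=\Delta n+\na\cdot(n\,\na G_\ep*h),\qquad h_t=G_\ep*n,\qquad (n,h)|_{t=0}=(G_\ep*n_0,h_0).
\]
The drift and its derivatives are bounded by $C_\ep\|h\|_{L^1}$, and they depend linearly on $h$. A fixed point argument in $C_tL^1_x$ and conservation of mass therefore give a global smooth solution with $n>0$. Since $G_\ep$ is even,
\[
\frac{d}{dt}\Big(\int n\log n+\frac12\int|\na h|^2\Big)=-I .
\]
Convolution does not increase $\int n_0\log n_0$. So \eqref{entropy} holds, and the proof of Lemma \ref{lem_log} applies uniformly in $\ep$.

On a bounded time interval, $n$ is then bounded in $L^2_tW^{1,1}_x\cap L^1_tL^3_x$, and the flux is bounded in $L^{4/3}_tL^1_x$. The first moment and the entropy are also bounded. By the Aubin--Lions lemma, a subsequence converges strongly in $L^1_{t,x}$, and by interpolation in $L^1_tL^2_x$. It also converges weakly in $L^1_x$, uniformly in time.

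The drifts converge weakly-$*$ in $L^\infty_tL^2_x$, so the product $n\,\na G_\ep*h$ passes to the limit. Inequality \eqref{entropy} survives by lower semicontinuity.
\end{proof}

\subsection{The estimate on the line}
Let $d=1$ and fix $t\ge2$. For $0\le s\le t$ define
\[
\ell(x,s)=\int_0^sn(x,s')\,ds',\qquad\mu(x,s)=\int_x^\infty n(y,s)\,dy,\qquad D(x)=\int_0^t\frac{n_x^2}{n}(x,s')\,ds' .
\]
Then $h=h_0+\ell$ and $\int(D+|h_0'|^2)\,dx\le\cE(t)$. The first lemma bounds the mass that passes a point while $\ell\le1$ there.

\begin{lemma}\label{lem_leak}
For almost every $x$, and for all $s\le t$ with $\ell(x,s)\le1$,
\[
\mu(x,s)\le\mu(x,0)+|h_0'(x)|+2D(x)^{1/2}.
\]
\end{lemma}

\begin{proof}
Integrate \eqref{nh}, and use that $\mu$ is continuous in time. For almost every $x$ and all $s$,
\[
\mu(x,s)=\mu(x,0)-\int_0^s(n_x+nh_x)\,ds',\qquad h_x(x,s)=h_0'(x)+\int_0^sn_x\,ds' .
\]
By the Cauchy--Schwarz inequality, $\int_0^s|n_x|\,ds'\le(\ell D)^{1/2}\le D^{1/2}$. Hence $|h_x|\le|h_0'|+D^{1/2}$ up to time $s$. Since $\int_0^sn\,ds'\le1$, the claim follows.
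\end{proof}

\begin{lemma}\label{lem_front}
Let $R>0$ and $\ep=\mu(R,0)+3\big(2\cE(t)/R\big)^{1/2}$. If $\ep t<R/2$, then $\mu(2R,s)\le\ep$ for all $s\le t$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $x\in[R,2R]$ at which Lemma \ref{lem_leak} holds and $D+|h_0'|^2\le2\cE(t)/R$. By Chebyshev's inequality, $|\Gamma|\ge R/2$. Put
\[
\Gamma_s=\{x\in\Gamma:\ \ell(x,s)<1\}.
\]
By Lemma \ref{lem_leak}, $\mu(x,s)\le\ep$ for every $x\in\Gamma_s$. If $\Gamma_s$ is not empty, let $x$ decrease to $\inf\Gamma_s$. This gives $\int_{\Gamma_s}n(x,s)\,dx\le\ep$. Therefore
\[
\int_\Gamma\min\{\ell(x,t),1\}\,dx=\int_0^t\int_{\Gamma_s}n(x,s)\,dx\,ds\le\ep t<|\Gamma| .
\]
So some $x\in\Gamma$ has $\ell(x,t)<1$. For this $x$ and all $s\le t$, we have $\mu(2R,s)\le\mu(x,s)\le\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spread}\,(1)]
Take $R=At^{2/3}(\log t)^{1/3}$ with $A\ge1$. By \eqref{data}, $\mu(R,0)\le C/R$. Lemma \ref{lem_log} then gives
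\[
\ep\le C\Big(\frac{\log t}{R}\Big)^{1/2}\le Ct^{-1/3}(\log t)^{1/3},\qquad\frac{\ep t}{R}\le CA^{-3/2}.
\]
Fix $A$ so large that Lemma \ref{lem_front} applies, both to the solution and to its reflection in $x$. Let $\ep$ now denote the larger of the two values. Then
\begin{equation}\label{outside}
\int_{|x|>2R}n(x,s)\,dx\le2\ep\quad\text{for }s\le t,\qquad\int_{|x|>2R}\ell(x,t)\,dx\le2\ep t\le R .
\end{equation}
The first inequality is the asserted bound on the mass outside the colony. As $1-c\le\min\{h,1\}$, the second gives $V(t)\le5R+\|h_0\|_{L^1}\le CR$.

Next, $\|h\|_{L^1}=\|h_0\|_{L^1}+Mt$, and
\[
\|h\|_{L^\infty}^{3/2}\le\frac32\int h^{1/2}|h_x|\le\frac32\,\|h\|_{L^1}^{1/2}\,\cE(t)^{1/2}.
\]
Thus $\|h\|_{L^\infty}\le Ct^{1/3}(\log t)^{1/3}$. This gives the upper bounds for $-\log\min c$ and for $\ell/t$. Since $1-e^{-h}\ge h/(1+h)$, it also gives
\[
V(t)\ge\frac{Mt}{1+\|h\|_{L^\infty}}\ge C^{-1}t^{2/3}(\log t)^{-1/3}.
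\]

Finally, \eqref{outside} implies $Mt\le4R\|h\|_{L^\infty}+R$. For large $t$ we have $R\le Mt/2$, and the lower bound for $-\log\min c=\|h\|_{L^\infty}$ follows. For bounded $t$ the last two lower bounds are uniform as well: $\|h\|_{L^\infty}$ is nondecreasing in time, and $\|h(2)\|_{L^\infty}\ge C^{-1}$ because the first moment of $\ell(\cdot,2)$ is at most $C$ while its mass is $2M$.
\end{proof}

\subsection{The estimates in two and three dimensions}

\begin{proof}[Proof of Theorem \ref{thm_spread}\,(2) and (3)]
Let $\xi$ be a $1$-Lipschitz function. The functions $G_{t-s}*\xi$ are also $1$-Lipschitz, and they are admissible test functions in \eqref{nh} because the first moment is finite. This gives
\[
\Big|\int\xi\,\big(n(t)-G_t*n_0\big)\Big|\le J(t).
\]
Also $W_1(G_t*n_0,MG_t)\le\int|x|n_0$. By Lemma \ref{lem_log},
\[
W_1\big(n(t),MG_t\big)\le Ct^{1-d/4}(\log t)^{(d+2)/4}.
\]
For $d=3$ this is statement (3). For $d=2$ it gives the bound on the first moment.

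It remains to estimate $V$ when $d=2$. Clearly $V\le\|h\|_{L^1}\le Ct$. For the lower bound, combine $1-e^{-h}\ge h/(1+h)$ with the Cauchy--Schwarz inequality and Nash's inequality $\|h\|_{L^2}^2\le C\|h\|_{L^1}\|\na h\|_{L^2}$:
\[
\|h\|_{L^1}^2\le V(t)\big(\|h\|_{L^1}+\|h\|_{L^2}^2\big)\le CV(t)\,\|h\|_{L^1}\big(1+\cE(t)^{1/2}\big).
\]
Since $\|h\|_{L^1}\ge Mt$, Lemma \ref{lem_log} gives $V(t)\ge C^{-1}t(\log t)^{-1/2}$.
\end{proof}

\end{document}
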